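\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
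\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Derived equivalence of Clifford double mirrors]
{On the derived equivalence of Clifford double mirrors: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Borisov and Li that
a toric Calabi-Yau complete intersection is derived equivalent to its
Clifford double mirrors. The argument takes place over one polynomial ring
and uses little beyond Koszul complexes. It also covers mixed decompositions
and shows what happens when the flatness assumption is dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}\label{intro}
Homological mirror symmetry predicts that Calabi-Yau varieties with a common
mirror have equivalent derived categories. Such double mirrors may be
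noncommutative. The model case, due to Kuznetsov \cite{Kuz08}, pairs an
intersection of $k$ quadrics in $\Cc\Pp^{2k-1}$ with a sheaf of even Clifford
algebras on $\Cc\Pp^{k-1}$.

\medskip
Borisov and Li \cite{BL} found a toric construction that contains this example.
It starts from dual reflexive Gorenstein cones $K$, $K^\vee$ of index $k$ and a
generic coefficient function. A decomposition of the degree element
\begin{equation}\label{dec}
\deg^\vee=\frac12(s_1+\cdots+s_{2r})+t_1+\cdots+t_{k-r},
\end{equation}
together with a regular simplicial fan on $K^\vee$ which is central for it,
determines a stack $\Ss$ with a sheaf of even Clifford algebras $\Bb_0$.
For $r=0$ this is a complete intersection $\Xx$ in a toric stack. For $r=k$ it
is a Clifford noncommutative variety $\Yy$ with a toric base. The purpose of
this paper is to give an elementary proof of the following result.

\begin{theorem}{\bf (= Theorem \ref{main})}
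Fix the cones and a generic coefficient function. Consider decompositions
\eqref{dec} with central regular simplicial fans, and impose the flatness
assumption whenever $r>0$. Then all of the resulting categories
$D^b(\Ss,\Bb_0)$ are equivalent. In particular, $D^b(\Xx)\cong D^b(\Yy)$.
\end{theorem}

The last assertion is the main theorem of Borisov and Li
\cite[Theorem 6.3]{BL}. Their proof follows the strategy of Favero and Kelly
\cite{FK17} and combines four substantial results: the theorem of Isik and
Shipman \cite{Isik13,Shi12}, variation of GIT for factorization categories
\cite{BFK19}, Kuznetsov's semiorthogonal decomposition of a quadric fibration
\cite{Kuz08}, and a relative form \cite{BDFIK18} of Orlov's theorem \cite{Orl09}.
The last two have to be extended to an equivariant setting. The case $0<r<k$ was
settled by Li \cite{Li16}, who adds to this list Hirano's Kn\"orrer
periodicity \cite{Hir17}.

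\medskip
We use none of these results. The point is to stay on the affine space for as
long as possible. Let $R$ be the Cox ring, $C\in R$ the potential, and $\Tt$
the homotopy category of graded square matrices $d$ over $R$ with $d^2=C$.
The proof rests on two statements about $\Tt$.
\begin{itemize}
\item
A fan determines a quotient of $\Tt$, namely by the objects on which its
irrelevant ideal acts nilpotently. All of these quotients are equivalent.
\item
A decomposition \eqref{dec} determines a graded ring $\Lambda$, and $\Tt$ itself
is the derived category of graded $\Lambda$-modules. The reason is that a
$\Lambda$-module is the same thing as a factorization which is linear in
a suitable sense, and every matrix factorization is filtered by linear and
contractible ones.
\end{itemize}
Sheaves appear only at the end, as graded modules modulo torsion. One argument
serves for both $\Xx$ and $\Yy$, and there is no need for the quadric fibration,
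for semiorthogonal decompositions, or for sheaves of dg algebras. Besides
textbook algebra, Bertini's theorem and the formalism of Verdier quotients, we
quote only two general facts about Serre quotients. They are stated in
Section \ref{secmain}.

\begin{remark}
Both statements have a history. The first uses the grade restriction rule
of Herbst, Hori and Page \cite{HHP08}, made rigorous by Segal \cite{Seg11}
and developed in \cite{HW12,BFK19,HL15}; see also \cite{VdB04}. Our proof is a
module-theoretic version of Segal's.
The second is an instance of curved Koszul duality \cite{Pos11}, and goes back
to Buchweitz, Eisenbud and Herzog \cite{BEH87} for a single quadric. For
complete intersection rings it was derived from a version of Orlov's theorem by
Burke and Stevenson \cite{BS15}. Families of quadrics with smooth total space
are treated in \cite{BDFIK18} by means of dg and $A_\infty$ algebras, and
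quadratic forms of rank one are treated by Crossley \cite{Cro26}. The functor
that we use is in essence the one suggested by Addington in
\cite[Remark 6.2]{BL}. What we contribute is the reduction of the whole theorem
to the affine space, together with the short direct proofs that are available there.
\end{remark}

\medskip
The paper is organized as follows.

\medskip
In Section \ref{secreview} we recall the construction of \cite{BL} in the
language of graded rings. In Section \ref{seccat} we introduce the category
$\Tt$ and its quotients.

\medskip
In Sections \ref{secfan} and \ref{seclin} we prove the two statements above.
These sections are independent of each other.

\medskip
In Section \ref{secmain} we deduce the main theorem. Finally, Section
\ref{secrem} illustrates the argument and comments on its hypotheses.

\section{Review of reflexive Gorenstein cones and Clifford double mirrors.}
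\label{secreview}
In this section we fix the notation and define the objects to be compared.
The definitions are those of \cite[Sections 2, 5 and 7]{BL}, with group actions
recorded as gradings.

\subsection{Cones, potentials and fans.}
Let $M$ and $N$ be dual lattices. Dual full-dimensional rational polyhedral cones
$K\subset M_\Rr$ and $K^\vee\subset N_\Rr$ are \emph{reflexive Gorenstein} if,
for some $\deg\in M$ and $\deg^\vee\in N$, they are generated by the sets
$$
K_{(1)}=\{m\in K\cap M\mid \la m,\deg^\vee\ra=1\},\quad
K^\vee_{(1)}=\{v\in K^\vee\cap N\mid \la \deg,v\ra=1\}.
$$
These sets are then finite, and $\deg$, $\deg^\vee$ are interior points of
$K$, $K^\vee$. The \emph{index} is $k=\la\deg,\deg^\vee\ra$.

\medskip
Write $K^\vee_{(1)}=\{v_1,\ldots,v_n\}$ and $R=\Cc[z_1,\ldots,z_n]$.
A coefficient function $c:K_{(1)}\to\Cc$ gives the potential
$$
C=\sum_{m\in K_{(1)}}c(m)z^m,\qquad z^m=\prod_i z_i^{\la m,v_i\ra}.
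$$
We call $c$ \emph{generic} if the following holds: whenever some $z^m$,
$m\in K_{(1)}$, is nonzero on an orbit $O$ of $(\Cc^*)^n$ in $\Cc^n$, the
function $C|_O$ and its differential have no common zero. This is Batyrev's
nondegeneracy condition. By Bertini's theorem it holds on a dense open set of
coefficient functions, and we assume it throughout.

\medskip
By a fan we mean a simplicial fan $\Sigma$ with support $K^\vee$ whose rays are
generated by some of the $v_i$. We view it as a simplicial complex on
$\{1,\ldots,n\}$. It is \emph{regular} if there is $\psi\in\Rr^n$ such that
\begin{equation}\label{regular}
S\in\Sigma\iff
\begin{array}{l}
\text{some } m\in M_\Rr \text{ satisfies } \psi_i\geq\la m,v_i\ra
\text{ for all } i,\\
\text{with equality for } i\in S.
\end{array}
\end{equation}
As $\Sigma$ is simplicial, this property survives small perturbations of $\psi$.
The open set $U_\Sigma\subset\Cc^n$ consists of the points with
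$\{i\mid z_i=0\}\in\Sigma$.

\subsection{The grading.}
Let $\Gamma$ be the abelian group with generators $e_1,\ldots,e_n,\delta$ and relations
\begin{equation}\label{relations}
\sum_i\la m,v_i\ra e_i=2\la m,\deg^\vee\ra\,\delta,\qquad m\in M.
\end{equation}
We grade $R$ by $|z_i|=e_i$, so that $|C|=2\delta$. The $e_i$ generate a subgroup
of index two, whose elements we call \emph{even}. This subgroup is
$\Zz^n/\Ann(\deg^\vee)$, which is the character group of the group
$\hat G\subset(\Cc^*)^n$ of \cite{BL}.

\medskip
Write $\deg^\vee=\sum a_iv_i$ with rational $a_i>0$. The homomorphism
$e_i\mapsto a_i$, $\delta\mapsto\frac12$ is positive on all variables. Thus
Hilbert's syzygy theorem provides finite $\Gamma$-graded free resolutions of
finitely generated graded modules, both over $R$ and over the polynomial ring
in any subset of the variables.

\subsection{Decompositions of the degree element.}\label{subdec}
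Consider a decomposition \eqref{dec} in which the $s_i$ and $t_j$ are linearly
independent elements of $K^\vee_{(1)}$. Denote the corresponding variables by
$u_i$ and $p_j$, and let $A$ be the polynomial ring in the remaining ones. Every
$m\in K_{(1)}$ satisfies $\sum\la m,s_i\ra+2\sum\la m,t_j\ra=2$. Hence
$$
R=A[u,p],\qquad C=q(u)+\sum_{j=1}^{k-r}p_jf_j,
$$
where $f_j\in A$ and $q$ is a quadratic form over $A$. By \eqref{dec} there is a
homomorphism $h:\Gamma\to\Zz$, the \emph{height}, with $h(\delta)=1$, for which
the $u_i$ have height $1$, the $p_j$ have height $2$, and $A$ has height $0$.
Put $\Gamma_0=\ker h$. The even elements of $\Gamma_0$ are the characters of
$\overline G=\hat G/H$, where $H$ is the group of rescalings
$(u,p)\mapsto(\tau u,\tau^2p)$.

\medskip
Let $\Lambda$ be the Clifford algebra of $q$ over $A/(f_1,\ldots,f_{k-r})$. It has
generators $y_1,\ldots,y_{2r}$, and its relations say that
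$(\sum u_iy_i)^2=q(u)$ identically in $u$.\footnote{The relation in \cite{BL}
has the opposite sign. To pass to it, multiply the $y_i$ by $\sqrt{-1}$.}
It is graded by $\Gamma_0$, with $|y_i|=\delta-|u_i|$. These degrees are odd,
so $\overline G$ acts on the even Clifford algebra $\Lambda_\ev$. This is the
action of \cite[Remark 5.6]{BL}.

\medskip
A fan $\Sigma$ is \emph{central} if all $s_i$ and $t_j$ are ray generators of each
maximal cone. In this case $U_\Sigma=U_{\overline\Sigma}\times\Cc^{k+r}$ for an
open subset $U_{\overline\Sigma}$ of ${\rm Spec}\,A$. Let
$Y\subset U_{\overline\Sigma}$ be the subscheme $f_1=\cdots=f_{k-r}=0$.

\begin{definition}\label{defmirror}
For a central regular fan, let $\Ss=[Y/\overline G]$ and let $\Bb_0$ be the sheaf of
algebras on $\Ss$ given by $\Lambda_\ev$. Thus $D^b(\Ss,\Bb_0)$ is the bounded
derived category of $\overline G$-equivariant coherent sheaves of
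$\Lambda_\ev$-modules on $Y$. For $r>0$, the \emph{flatness assumption} is that
the form $q$ is nonzero at every point of $Y$.
\end{definition}

For $r=k$ we get the Clifford noncommutative variety $\Yy$ and the assumption of
\cite[Remark 5.4]{BL}. For $r=0$ we have $\Bb_0=\Oo$, and the character $2\delta$
maps $H$ isomorphically to $\Cc^*$. So $\overline G$ is identified with the kernel
$G$ of this character, and $\Ss=[Y/G]$ is the complete intersection $\Xx$.

\medskip
The next lemma is what permits us to work on all of ${\rm Spec}\,A$. Over
$U_{\overline\Sigma}$ its conclusion can be found in \cite[Section 3.2]{Li16}.

\begin{lemma}\label{regseq}
The Koszul complex of $f_1,\ldots,f_{k-r}$ over $A$ is a resolution of
$A/(f_1,\ldots,f_{k-r})$.
\end{lemma}

\begin{proof}
Since $A$ is Cohen-Macaulay, it suffices to show that the common zeros of the
$f_j$ in each torus orbit $O\subset{\rm Spec}\,A$ have codimension at least $k-r$
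in ${\rm Spec}\,A$. Let $z_i$, $i\in S$, be the variables of $A$ that vanish on $O$.
Let $T$ be the set of $j$ such that all monomials $z^m/p_j$, with $m\in K_{(1)}$
and $\la m,t_j\ra=1$, vanish on $O$. Then
$\sum_{i\in S}v_i-\sum_{j\in T}t_j$ is nonnegative on $K_{(1)}$, hence on $K$.
Pairing it with $\deg$ gives $\#S\geq\#T$.

\medskip
The functions $f_j|_O$ with $j\notin T$ have independent differentials at any
common zero $x$. Indeed, a nontrivial relation with coefficients $a_j$ would
contradict the genericity of $c$ at the point over $x$ with $u=0$, $p_j=a_j$ for
$j\notin T$, and $p_j=0$ for $j\in T$. The codimension is therefore at least
$\#S+(k-r-\#T)\geq k-r$.
\end{proof}

\section{The underlying category: factorizations over the Cox ring.}\label{seccat}
In this section we collect standard material on factorizations, which goes back
to Eisenbud \cite{Eis80} and Positselski \cite{Pos11}. Nothing here depends on a
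decomposition or on a fan.

\medskip
A \emph{factorization} is a finitely generated $\Gamma$-graded $R$-module $E$ with
an $R$-linear map $d:E\to E$ of degree $\delta$ such that $d^2=C$. We call it
\emph{free} if the module is free. Twists and shifts are given by
$E(\gamma)_\beta=E_{\gamma+\beta}$ and $E[1]=(E(\delta),-d)$. The $R$-linear maps
$\phi:E\to F$ of degree $i\delta$ form the $i$-th term of a complex
$\Hom^\bullet(E,F)$, with differential $\phi\mapsto d\phi-(-1)^i\phi d$.
Cones and totalizations are defined as for complexes, and the homotopy category
is triangulated.

\begin{definition}
The category $\Tt$ is the Verdier quotient of the homotopy category of
factorizations by the thick subcategory generated by the totalizations of
short exact sequences.
\end{definition}

Thus short exact sequences give triangles in $\Tt$, and bounded exact complexes of
factorizations totalize to zero. If $E$ is free, then $\Hom^\bullet(E,-)$
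takes the totalization of a short exact sequence to an acyclic complex.
Consequently,
\begin{equation}\label{homfree}
\Hom_\Tt(E,F[i])=H^i\Hom^\bullet(E,F)\qquad\text{for $E$ free and any $F$.}
\end{equation}

A finitely generated graded $R$-module $Q$ freely generates a factorization
$Q^\sharp=Q\oplus dQ$, where $dQ$ is a copy of $Q(-\delta)$ and
$d(x+dx')=Cx'+dx$. It is contractible, by the homotopy $x+dx'\mapsto x'$.

\begin{lemma}\label{freemodel}
Let $F$ be a factorization, and let $0\to L_\ell\to\cdots\to L_0\to F\to0$ be a
graded free resolution of its underlying module. Then $F$ is isomorphic in $\Tt$
to a factorization with underlying module $\bigoplus_jL_j(j\delta)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $F'$ be the
kernel of the surjection $L_0^\sharp\to F$, so that $F\cong F'[1]$ in $\Tt$. The
module map $dL_0\to F$ lifts to $L_0$, so
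$F'\cong L_0(-\delta)\oplus\ker(L_0\to F)$ as a module. Hence $F'[1]$ has the
shorter resolution
$0\to L_\ell(\delta)\to\cdots\to L_2(\delta)\to L_0\oplus L_1(\delta)$.
\end{proof}

By \eqref{homfree} and Lemma \ref{freemodel}, the category $\Tt$ is equivalent to
the homotopy category of free factorizations.

\medskip
Multiplication by a monomial $g$ is a natural transformation $E\to E(|g|)$ on
$\Tt$. For a set $I$ of monomials, let $\Tt_I\subset\Tt$ consist of the objects
on which every $g\in I$ is nilpotent. This subcategory is thick: if $g^a$ and
$g^b$ vanish on two vertices of a triangle, then $g^{a+b}$ vanishes on the third.
It depends only on the zero set of $I$. Indeed, if $I$ and $I'$ have the same zero
set, then each monomial in one of them has a power divisible by a monomial in the other.

\begin{definition}
If $U\subset\Cc^n$ is the complement of the zero set of $I$, we put
$\Dd(U)=\Tt/\Tt_I$.
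\end{definition}

The category $\Dd(U_\Sigma)$ plays the role that $D_B(K,c;\Sigma)$ has in \cite{BL}.
We will not need to compare the two.

\section{Independence of the fan.}\label{secfan}
In this section we show that $\Dd(U_\Sigma)$ is the same for all regular fans. We
begin with a single wall crossing.

\medskip
Let $\lambda:\Gamma\to\Zz$ be a nonzero homomorphism with $\lambda(\delta)=0$. We
refer to its values as \emph{weights}, and write $\lambda_i=\lambda(e_i)$.
Relation \eqref{relations} for $m=\deg$ gives the Calabi-Yau condition
$\sum\lambda_i=0$. Put
$$
I_\pm=\{z_i\mid\pm\lambda_i>0\},\qquad
\eta=\sum_{\lambda_i>0}\lambda_i=-\sum_{\lambda_i<0}\lambda_i.
$$
Fix $w\in\Zz$. Let $\Ww\subset\Tt$ consist of the objects isomorphic to free
factorizations whose generators have weights in the window $[w,w+\eta-1]$. By
\eqref{homfree} it is a triangulated subcategory.

\begin{proposition}\label{window}
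Let $J$ be a set of monomials of weight zero, and let $JI_\pm$ be the set of products
of an element of $J$ and an element of $I_\pm$. Then the natural functors
$$
\Tt/\Tt_{JI_+}\longleftarrow\Ww/(\Ww\cap\Tt_J)\longrightarrow\Tt/\Tt_{JI_-}
$$
are equivalences.
\end{proposition}

\begin{proof}
Replacing $\lambda$ by $-\lambda$ and $w$ by $1-w-\eta$ preserves $\Ww$, so it
suffices to treat $I_+$, say $I_+=\{z_1,\ldots,z_l\}$. For a free factorization $E$
and $a\geq1$, put $E_a=(z_1^a,\ldots,z_l^a)E$. Clearly $E/E_a\in\Tt_{I_+}$.
We make two observations.

\medskip
(a) \emph{Let $g$ be a monomial such that $(gz_1)^a,\ldots,(gz_l)^a$ vanish on
$F\in\Tt$. Then for any morphism $\phi:E\to F$, the morphism $g^{al}\phi$
factors through $E\to E/E_a$.}

Indeed, $E/E_a$ is obtained from $E$ by taking successively the cones of
$z_1^a,\ldots,z_l^a$. A morphism to a twist of $F$, once multiplied by $g^a$, is
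killed by $z_i^a$, and so extends to the next cone.

\medskip
(b) \emph{If $E$ and $F$ are free with generators in the window, then
$\Hom_\Tt(E/E_a,F[i])=0$ for all $i$.}

To see this, let $\Kos$ be the Koszul complex of $z_1^a,\ldots,z_l^a$, and replace
$E/E_a$ by the totalization of $\Kos\otimes_RE$. By \eqref{homfree}, our groups are
computed by a double complex with finitely many columns, whose rows are the components
of degree $j\delta$, $j\in\Zz$, of $\Hom_R(\Kos,R)\otimes_R\Hom_R(E,F)$.
The only cohomology of the latter complex of modules is
$$
\big(R/(z_1^a,\ldots,z_l^a)\big)(ae_1+\cdots+ae_l)\otimes_R\Hom_R(E,F).
$$
Its weights are at most $(a-1)\eta-a\eta+(\eta-1)=-1$. The rows have weight zero,
so they are exact.

\medskip
We claim that $\Ww\to\Tt/\Tt_{I_+}$ is fully faithful. Let $E$ and $F$ be as in (b),
so that $\Hom_\Tt(E,F)\to\Hom_\Tt(E_a,F)$ is bijective for all $a$. Suppose that
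$\sigma:E'\to E$ has its cone in $\Tt_{I_+}$. Apply (a), with $g=1$, to the
morphism from $E$ to this cone. It shows that the inclusion $E_a\to E$ factors
through $\sigma$ for large $a$. Hence every fraction $\phi\sigma^{-1}$ from $E$ to
$F$ comes from $\Hom_\Tt(E,F)$, and a morphism $\phi:E\to F$ with $\phi\sigma=0$
is zero. This proves the claim.

\medskip
Next, we show that this functor is essentially surjective. Let $E$ be free, with
generators of weights in $[b,b']$. Write $E=L\oplus L'$ as a module, where $L$ is
spanned by the generators of weight $b$ and $L'$ by the others. The homogeneous
elements of weight greater than $b$ generate the submodule
$$
E'=(z_1,\ldots,z_l)L\oplus L'.
$$
It is stable under $d$, because $d$ preserves weights, and $E/E'\in\Tt_{I_+}$.
The Koszul resolution of the ideal $(z_1,\ldots,z_l)$ has generators of weights
in $[1,\eta]$. So Lemma \ref{freemodel}, applied to $E'$, shows that without changing
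the isomorphism class of $E$ in $\Tt/\Tt_{I_+}$ we can replace
$$
[b,b']\quad\text{by}\quad[b+1,\max(b',b+\eta)].
$$
Transposition of matrices is a contravariant involution of the homotopy category of
free factorizations. It takes cones to shifted cones, preserves $\Tt_{I_+}$, and
negates the weights of generators. So we can also replace
$$
[b,b']\quad\text{by}\quad[\min(b,b'-\eta),b'-1].
$$
Repeat the first operation until $b\geq w$, and then the second until $b'<w+\eta$.
The inequality $b\geq w$ is preserved, so we arrive in $\Ww$.

\medskip
We now have $\Ww\cong\Tt/\Tt_{I_+}$. Since $\Tt_{JI_+}$ contains $\Tt_{I_+}$ and
$\Tt_J$, it remains to check that $\Ww\cap\Tt_{JI_+}\subset\Tt_J$. Let
$E\in\Tt_{JI_+}$ be free with generators in the window, and let $g\in J$. By (a),
for large $a$ the morphism $g^{al}:E\to E(al|g|)$ factors through $E/E_a$. Its
target still has generators in the window, because $g$ has weight zero.
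By (b), this morphism is zero.
\end{proof}

\begin{theorem}\label{fans}
For any regular fans $\Sigma$ and $\Sigma'$, the triangulated categories
$\Dd(U_\Sigma)$ and $\Dd(U_{\Sigma'})$ are equivalent.
\end{theorem}

\begin{proof}
Let $\Theta=(\Gamma/\Zz\delta)\otimes\Rr=\Rr^n/M_\Rr$. For
$T\subset\{1,\ldots,n\}$ let $\Theta_T\subset\Theta$ be the cone generated by the
images of $e_i$, $i\in T$. For $\theta\in\Theta$ put
$$
U_\theta=\{z\in\Cc^n\mid\theta\in\Theta_T\text{ for }T=\{i\mid z_i\neq0\}\}.
$$
Condition \eqref{regular} says that $U_\Sigma=U_\theta$, where $\theta$ is the class of
$\psi$. Consider the finitely many hyperplanes in $\Theta$ that are spanned by some
of the $e_i$. Their union contains the boundary of every $\Theta_T$, so $U_\theta$
is constant on each chamber of the complement. After perturbing $\psi$ and $\psi'$,
we can join their classes by a segment which has its ends in chambers and crosses one
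hyperplane at a time. It suffices to treat one crossing.

\medskip
Let it occur at a point $\theta_0$ of the hyperplane $\lambda=0$, where $\lambda$ is
scaled to be integral. Let $\theta_\pm$ lie in the adjacent chambers, with
$\pm\lambda(\theta_\pm)>0$. Then
\begin{equation}\label{wall}
\theta_\pm\in\Theta_T\iff
\theta_0\in\Theta_T\ \text{ and }\ \pm\lambda_i>0\text{ for some }i\in T.
\end{equation}
The forward implication holds because $\Theta_T$ is closed and contains the whole chamber of
$\theta_\pm$. For the converse, $\theta_0+\varepsilon e_i$ lies in this chamber for
small $\varepsilon>0$.

\medskip
If $T$ is minimal with $\theta_0\in\Theta_T$, then $\theta_0$ is a strictly positive
combination of the $e_i$, $i\in T$. So the $\lambda_i$, $i\in T$, either all vanish
or take both signs. In either case some monomial of weight zero involves exactly
the variables $z_i$, $i\in T$. Let $J$ contain one such monomial for each minimal
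$T$. By \eqref{wall}, the complement of $U_{\theta_\pm}$ is the zero set of $JI_\pm$,
and Proposition \ref{window} applies.
\end{proof}

\section{Clifford modules as linear factorizations.}\label{seclin}
In this section we fix a decomposition \eqref{dec} and describe $\Tt$ in terms of
the algebra $\Lambda$ of Section \ref{subdec}. Neither a fan nor the flatness
assumption is involved.

\medskip
Let $V$ be a finitely generated $\Gamma_0$-graded $A$-module. An $R$-linear
endomorphism $d$ of $R\otimes_AV$ of degree $\delta$ sends $V$ into the part of
height one. So it has the form $d=\sum u_iy_i$, where the $y_i$ are $A$-linear
operators on $V$. The equation $d^2=C$ reads
$$
\Big(\sum u_iy_i\Big)^2=q(u),\qquad f_1V=\cdots=f_{k-r}V=0.
$$
In other words, \emph{a structure of a factorization on $R\otimes_AV$ is the same as
a structure of a graded $\Lambda$-module on $V$.} We denote by $\Phi V$ the
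factorization that corresponds to a $\Lambda$-module $V$, and call it \emph{linear}.

\medskip
The functor $\Phi$ is exact on the category $\gr\Lambda$ of finitely generated
$\Gamma_0$-graded $\Lambda$-modules. By totalization it extends to a triangulated
functor $\Phi:D^b(\gr\Lambda)\to\Tt$. Our goal is the following.

\begin{theorem}\label{koszul}
The functor $\Phi:D^b(\gr\Lambda)\to\Tt$ is an equivalence.
\end{theorem}

The key is an analog of the canonical truncations of a complex. Let $E$ be a
free factorization. Choose a homogeneous basis, and let $E^i$ be the $A$-span of the
basis elements of height $i$. Write $d=d_0+d_1+\cdots$, where the matrix entries of
$d_j$ have height $j$. Then $d_jE^i\subset R\otimes_AE^{i+1-j}$. Since $C$ has height
two, we have
\begin{equation}\label{d01}
d_0^2=0,\qquad d_0d_1+d_1d_0=0.
\end{equation}
Let $B^i\subset Z^i\subset E^i$ be the boundaries and cycles of the complex of
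$A$-modules $(E^\bullet,d_0)$. Put
$$
\beta_iE=R\otimes_A(E^{<i}\oplus B^i),\qquad
\zeta_iE=R\otimes_A(E^{<i}\oplus Z^i).
$$

\begin{lemma}\label{filtration}
The chain $\cdots\subset\beta_iE\subset\zeta_iE\subset\beta_{i+1}E\subset\cdots$ is
a finite filtration of $E$ by subfactorizations. Each $\zeta_iE/\beta_iE$ is a
shift of a linear factorization, and each $\beta_{i+1}E/\zeta_iE$ is contractible.
\end{lemma}

\begin{proof}
The map $d$ sends $E^{<i}$ into $\beta_iE$. On $E^i$, the maps $d_j$ with $j\geq2$ take
values in $R\otimes_AE^{<i}$, and $d_0$ kills $Z^i$. Since $R$ is free over $A$,
\eqref{d01} shows that $d_1$ preserves $R\otimes_AB^i$ and $R\otimes_AZ^i$. Thus
$\beta_iE$ and $\zeta_iE$ are stable under $d$.

\medskip
The first quotient is $R\otimes_A(Z^i/B^i)$ with $Z^i/B^i$ in height $i$, so its
shift by $[i]$ is linear. The second is $Q\oplus(R\otimes_AB^{i+1})$ as a module,
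where $Q=R\otimes_A(E^i/Z^i)$. The natural map to it from $Q^\sharp=Q\oplus dQ$ is
triangular, with the isomorphisms $1$ and $d_0$ on the diagonal. So the second
quotient is isomorphic to $Q^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul}]
By Lemmas \ref{freemodel} and \ref{filtration}, every object of $\Tt$ is built from
linear factorizations by shifts and cones. It therefore suffices to prove that
$\Phi$ is fully faithful, that is, that the maps
$$
\alpha^i_{V'}:\Ext^i_{\gr\Lambda}(V',V)\to\Hom_\Tt(\Phi V',\Phi V[i])
$$
are bijective for all $V',V\in\gr\Lambda$ and all $i\in\Zz$.

\medskip
Suppose first that $i<0$. Take a finite $\Gamma_0$-graded free resolution of $V'$
over $A$ and tensor it with $R$. By Lemma \ref{freemodel}, the object $\Phi V'$ is
isomorphic to a free factorization with generators of height at most zero. As $\Phi V$
has no elements of negative height, \eqref{homfree} shows that the target of
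$\alpha^i_{V'}$ is zero. So is its source.

\medskip
Suppose next that $V'=\Lambda$. We use the usual Koszul factorization,
cf.~\cite{Dyc11}. Let $\Omega$ be obtained from the Clifford algebra of $q$ over $A$
by adjoining elements $\xi_1,\ldots,\xi_{k-r}$ of degrees $\delta-|p_j|$, which have
square zero and anticommute with each other and with the $y_i$. The ordered
square-free words in the $\xi_j$ and $y_i$ form an $A$-basis of $\Omega$. The height
of a word is minus the number of $\xi_j$ in it. Let $\partial$ be the odd $A$-linear
derivation of $\Omega$ with $\partial y_i=0$ and $\partial\xi_j=f_j$. Put
$$
P=R\otimes_A\Omega,\qquad d=\partial+\omega,\qquad
\omega=\sum u_iy_i+\sum p_j\xi_j,
$$
where $\omega$ acts by left multiplication. Then
$d^2=\partial(\omega)+\omega^2=C$. The projection $\Omega\to\Lambda$ gives a
surjection of factorizations $P\to\Phi\Lambda$ with kernel $\beta_0P$. The complex
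$(P^\bullet,d_0)=(\Omega,\partial)$ is a direct sum of copies of the Koszul complex
of the $f_j$, so by Lemma \ref{regseq} it is exact in negative degrees. By Lemma
\ref{filtration}, the kernel $\beta_0P$ has a filtration with contractible quotients.
Hence $P\to\Phi\Lambda$ is an isomorphism in $\Tt$.

\medskip
We compute $\Hom^\bullet(P,\Phi V)$. Let $W$ be the vector space with basis
$u_i,p_j$, viewed as dual to $y_i,\xi_j$. The basis of words gives an identification
$$
\Hom_R(P,\Phi V)=\bigoplus_{a,b\geq0}\wedge^aW\otimes_\Cc\Sym^bW\otimes_\Cc V.
$$
Left multiplication of a word by a generator is the exterior product, up to
shorter words. Precomposition with the exterior part of $\omega$ is the Koszul
differential $\wedge^aW\otimes\Sym^bW\to\wedge^{a-1}W\otimes\Sym^{b+1}W$, which
preserves $a+b$. All other terms of the differential increase $a+b$: the rest of
$\omega$ and $\partial$ shorten words, so precomposition with them raises $a$ and does
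not lower $b$, while the differential of $\Phi V$ raises $b$ and preserves $a$.

\medskip
Filter $\Hom^\bullet(P,\Phi V)$ by $a+b$. The filtration is finite in each degree,
since a map of degree $i\delta$ has $b\leq i$ by comparison of heights. The graded
pieces with $a+b>0$ are exact Koszul complexes. The piece with $a=b=0$ consists of
the components of $V$ with degrees in $\Zz\delta\cap\Gamma_0=\{0\}$. So the cohomology
vanishes for $i\neq0$, and for $i=0$ evaluation at $1\in P$ identifies it with the
degree zero component $V_0$. The composition of $\alpha^0_\Lambda$ with this
evaluation is the standard bijection $\Hom_{\gr\Lambda}(\Lambda,V)\to V_0$. Thus all
$\alpha^i_\Lambda$ are bijective. By twisting $V$, we get the same for every free module $V'$.

\medskip
The general case follows by induction on $i\geq 0$. Choose an exact sequence
$0\to V''\to L\to V'\to0$ with $L$ free, and compare the two long exact sequences.
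If $\alpha^{i-1}$ is bijective for all modules, the four lemma shows that
$\alpha^i_{V'}$ is injective for all $V'$. In particular $\alpha^i_{V''}$ is
injective, and the other four lemma shows that $\alpha^i_{V'}$ is surjective.
\end{proof}

\section{Derived equivalence of double mirrors.}\label{secmain}
It remains to pass from graded modules to sheaves. We use the following two
general facts.

\begin{itemize}
\item
Let $\Aa'$ be a Serre subcategory of an abelian category $\Aa$. Then
$D^b(\Aa/\Aa')$ is the Verdier quotient of $D^b(\Aa)$ by the complexes with
cohomology in $\Aa'$, see \cite[Theorem 3.2]{Miy91}.
\item
Let a diagonalizable group act on an affine variety ${\rm Spec}\,A$ and compatibly on
a module-finite $A$-algebra $\Lambda$, and let $U$ be an invariant open subset. Then the
category of equivariant coherent sheaves of $\Lambda$-modules on $U$ is the Serre
quotient of the category of finitely generated graded $\Lambda$-modules by those
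supported outside $U$. This is Serre's correspondence; a sheaf is recovered from any
sufficiently large finitely generated graded submodule of its module of sections.
\end{itemize}

Let $\widetilde G=\Hom(\Gamma_0,\Cc^*)$. For $r=0$ the parity of a degree is the
parity of its height, so $\widetilde G=\overline G$. For $r>0$ the group
$\widetilde G$ is a double cover of $\overline G$.

\begin{proposition}\label{geometric}
Let $\Sigma$ be a regular fan which is central for a decomposition \eqref{dec}.
Then $\Dd(U_\Sigma)$ is equivalent to the bounded derived category of
$\widetilde G$-equivariant coherent sheaves of $\Lambda$-modules on $Y$. If $r=0$, or
if the flatness assumption holds, then it is equivalent to $D^b(\Ss,\Bb_0)$.
\end{proposition}

\begin{proof}
By centrality, the complement of $U_\Sigma$ is the zero set of a set $I$ of monomials
that lie in $A$. Let $\tors\subset\gr\Lambda$ consist of the modules on which all
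$g\in I$ are nilpotent. These are the modules supported outside $U_{\overline\Sigma}$.

\medskip
The equivalence $\Phi$ of Theorem \ref{koszul} commutes with twists by $\Gamma_0$
and with multiplication by $g\in I$. Moreover, the truncation triangles show that $g$
is nilpotent on an object of $D^b(\gr\Lambda)$ if and only if it is nilpotent on its
cohomology. So $\Tt_I$ corresponds to the complexes with cohomology in $\tors$, and
$$
\Dd(U_\Sigma)=\Tt/\Tt_I\cong D^b(\gr\Lambda/\tors).
$$
Serre's correspondence now gives the first statement, and with it the case $r=0$.

\medskip
Let $r>0$ and assume flatness. A $\widetilde G$-equivariant sheaf $\Ff$ of
$\Lambda$-modules is the sum of its even and odd parts, and $\Ff_\ev$ is a
$\overline G$-equivariant sheaf of $\Lambda_\ev$-modules. We claim that
$\Ff\mapsto\Ff_\ev$ is an equivalence of abelian categories, with inverse
$\Lambda\otimes_{\Lambda_\ev}-$. One composition is the identity. For the other,
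the natural map $\Lambda\otimes_{\Lambda_\ev}\Ff_\ev\to\Ff$ is bijective on even
parts. Near any point of $Y$ there is a vector $a\in\Cc^{2r}$ with $q(a)$ invertible.
The odd element $\sum a_iy_i$ has square $q(a)$, so it exchanges the even and odd
parts of both sheaves bijectively. Hence the map is bijective on odd parts as well.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Fix dual reflexive Gorenstein cones and a generic coefficient function. Let
$(\Ss,\Bb_0)$ and $(\Ss',\Bb_0')$ come from two decompositions of the form \eqref{dec}
and from regular simplicial fans $\Sigma$ and $\Sigma'$ that are central for them.
Suppose that each of the two either has $r=0$ or satisfies the flatness assumption.
Then there is an equivalence of triangulated categories
$$
D^b(\Ss,\Bb_0)\cong D^b(\Ss',\Bb_0').
$$
In particular, a complete intersection $\Xx$ is derived equivalent to every Clifford
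double mirror $\Yy$ that satisfies the centrality and flatness assumptions.
\end{theorem}

\begin{proof}
By Proposition \ref{geometric}, the two categories are $\Dd(U_\Sigma)$ and
$\Dd(U_{\Sigma'})$. Now apply Theorem \ref{fans}.
\end{proof}

\section{Examples and concluding remarks.}\label{secrem}
We end by tracing the argument in the basic example, and by locating the places where
the two assumptions are used.

\subsection{Example: four quadrics in $\Cc\Pp^7$.}
In the setting of \cite[Section 5.2]{BL} we have
$R=\Cc[u_1,\ldots,u_8,p_1,\ldots,p_4]$ and $C=\sum p_jf_j(u)$, with quadrics $f_j$.
Theorem \ref{koszul} reads $C$ in two ways. As a linear form in $p$, it gives the
ring $\Cc[u]/(f_1,\ldots,f_4)$. As a quadratic form in $u$, it gives a Clifford
algebra over $\Cc[p]$. There is a single wall, for which the $u_i$ have weight $1$,
the $p_j$ have weight $-2$, and $J=\{1\}$. Both $D^b(\Xx)$ and $D^b(\Yy)$ are thus
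identified with the category of free factorizations whose generators have weights
$0,\ldots,7$.

\subsection{The flatness and centrality assumptions.}
Flatness is used only in the last paragraph of the proof of Proposition
\ref{geometric}, in order to discard the odd part of a module. Without it, the same
proof shows that $D^b(\Xx)$ is the derived category of $\widetilde G$-equivariant
coherent modules over the full Clifford algebra on $Y$. For instance, this applies
to the hypersurface of bidegree $(2,n+1)$ in $\Cc\Pp^1\times\Cc\Pp^n$ with $n\geq 3$,
where the even Clifford algebra alone gives the wrong category \cite[Section 9.6]{BL}.

\begin{remark}
Theorem \ref{koszul} holds for every decomposition \eqref{dec}, even one that admits
no central fan. Centrality only ensures that the monomials which define $U_\Sigma$
lie in $A$, so that $\Tt_I$ can be recognized on cohomology modules. It would be
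interesting to know for which other fans the standard t-structure of
$D^b(\gr\Lambda)$ descends to $\Dd(U_\Sigma)$.
\end{remark}

\end{document}
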